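\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathbf A}
\newcommand{\NN}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\ep}{\varepsilon}
\newcommand{\psib}{\overline\psi}

\title{The FENE dumbbell model in a bounded domain: global strong solutions for every coupling constant and critically small data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the FENE dumbbell model, without centre-of-mass diffusion, in a smooth bounded domain of $\R^d$, $d\ge2$, with no-slip walls. In the general case, strong solutions are shown to be global and to tend exponentially to equilibrium for every strength of the coupling. It suffices that the initial velocity be small in the critical space $B^{d/p-1}_{p,1}$, $p<2d$, and that the initial density be close in $B^{d/p}_{p,1}(L^1_q)$ to a density independent of $x$, which may be far from equilibrium. In the two-dimensional corotational case no smallness is needed.
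\end{abstract}

\section{Introduction}

In the kinetic description of a dilute polymer solution, a macromolecule is replaced by two beads tied by a spring. The elastic stress is then a moment of the distribution of the vector $q$ joining the beads. In the FENE model the spring has a maximal length, at which its force becomes infinite.

Let $\Omega\subset\R^d$, $d\ge2$, be smooth, bounded and connected, and let $D$ be the unit ball. Set
\[
\varrho=1-|q|^2,\qquad U=-\delta\log\varrho,\qquad M=\frac{e^{-U}}{\int_De^{-U}},\qquad \tau(\psi)=\int_Dq\otimes\nabla U\,\psi\,dq .
\]
In suitable units, the velocity $u(t,x)$, the pressure $P(t,x)$ and the density $\psi(t,x,q)$ obey
\begin{gather}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla P=\kappa\dive\tau(\psi),\label{e1}\\
\partial_t\psi+u\cdot\nabla_x\psi+\dive_q(\sigma(u)q\psi)=\dive_q\bigl(M\nabla_q(\psi/M)\bigr),\label{e2}\\
\dive u=0,\qquad u|_{\partial\Omega}=0,\qquad \psi\ge0,\qquad \int_D\psi\,dq=1.\label{e3}
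\end{gather}
Here $\sigma(u)=\nabla u=(\partial_ju_i)$ in the \emph{general case}, and $\sigma(u)=\nabla u-(\nabla u)^t$ in the \emph{corotational case}. The coupling constant is $\kappa>0$, and as in \cite{BCIP} we assume throughout that $\delta>1$. The no-flux condition on $\partial D$ is encoded in the spaces $L^2_M=L^2(D,dq/M)$ and $H^1_M=\{h\in L^2_M:\ M\nabla(h/M)\in L^2_M\}$.

In the whole space, global strong solutions have been obtained in two situations:
\begin{itemize}
\item for the corotational model in $\R^2$, with data of any size \cite{LZZ,Mas08,LW};
\item for data close to $(0,M)$ in $H^s$, $s>1+d/2$ \cite{LZ,Mas08}, or in Besov spaces above the critical index \cite{LY}, with a weighted norm in $q$.
\end{itemize}
Global weak solutions are constructed in \cite{Mas13}, and entropy decay is studied in \cite{JLLO}. In domains with boundary, local strong solutions are given in \cite{ZZ,KP}.

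The closest earlier work is that of Busuioc, Ciuperca, Iftimie and Palade \cite{BCIP}, who treat $d=2$ and $H^s$ data with $1<s<3/2$. In the general case they prove global well-posedness when $(u_0,\psi_0-M)$ is small in $H^s\times H^s(L^2_M)$ and, in addition, $\kappa/\delta$ is small. (The ratio $\kappa/4\delta$ is their $(1-\gamma)/(N\,\mathrm{We})$.) In the corotational case they need $\psi_0-M$ to be small in terms of $u_0$. They explain that their method can neither dispense with the condition on the coefficients nor reach dimension three.

Our purpose is to remove these restrictions, and to lower the smallness assumption of the general case to the level dictated by scaling. Fix $1<s<1+1/d$. We call $(u_0,\psi_0)$ \emph{admissible} if it satisfies \eqref{e3} and
\[
u_0\in W^{s+1-2/d,d}(\Omega),\qquad \psi_0\in W^{s,d}(\Omega;L^2_M).
\]
For $d=2$ these are exactly the data of \cite{BCIP}. A \emph{strong solution} on $[0,T]$ is a solution such that $u\in L^d(W^{s+1,d})$, $\partial_tu\in L^d(W^{s-1,d})$, and $\psi$ is the variational solution of \eqref{e2} along the trajectories $X(t,y)$ of $u$.

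\begin{theorem}[general case]\label{thgen}
Let $d\ge2$, $\kappa>0$ and $1\le p<2d$. Let $\mu\in H^1_M$ be any probability density on $D$, and let $\psib(t,q)$ solve \eqref{e2} with $u=0$ and datum $\mu$. There are $\ep_0,c,C>0$, depending only on $\Omega,\kappa,\delta,s,p,\mu$, with the following property. If $(u_0,\psi_0)$ is admissible and
\begin{equation}\label{small}
\ep:=\|u_0\|_{B^{d/p-1}_{p,1}(\Omega)}+\|\psi_0-\mu\|_{B^{d/p}_{p,1}(\Omega;L^1(D))}\le\ep_0,
\end{equation}
then \eqref{e1}--\eqref{e3} has a unique global strong solution. It satisfies
\begin{equation}\label{decay}
\begin{gathered}
e^{ct}u\in L^\infty(\R_+;W^{s+1-2/d,d})\cap L^d(\R_+;W^{s+1,d}),\\
e^{ct}(\psi-M)\in L^\infty\bigl(\R_+;W^{s,d}(\Omega;L^2_M)\bigr)\cap W^{s,d}\bigl(\Omega;L^2(\R_+;H^1_M)\bigr),
\end{gathered}
\end{equation}
as well as
\begin{equation}\label{stab}
\sup_y\int_0^\infty e^{ct}|\nabla u(t,X(t,y))|\,dt+\sup_{t,x}\|\psi(t,x)-\psib(t)\|_{L^1(D)}\le C\ep .
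\end{equation}
\end{theorem}

\begin{theorem}[corotational case]\label{thcor}
Let $d=2$ and $\kappa>0$. Every admissible datum generates a unique global strong solution, and \eqref{decay} holds for some $c>0$.
\end{theorem}

For $d=2$ and $\mu=M$, Theorem \ref{thgen} contains Theorem 1 of \cite{BCIP} without its condition on the coefficients. Moreover the norms defining admissibility may be arbitrarily large. In dimension two, for instance, the velocity meets \eqref{small} as soon as $\|u_0\|_{L^2}\log^{1/2}(e+\|u_0\|_{H^1}/\|u_0\|_{L^2})$ is small. The density is measured only in total variation in $q$, and it need not be near $M$. The summation index $1$ in the norm of $u_0$ is optimal for \eqref{stab}.

For Oldroyd-B fluids, smallness of the coupling was removed in \cite{MT}, and critical results in $\R^d$ are proved in \cite{CM,ZFZ}. The FENE model presents an additional difficulty. A critical norm controls $\nabla u$ only in $L^1$ in time, while the weighted energy estimate for \eqref{e2} requires $L^2$ in time. Our main point is that, along a trajectory, the stress is a Lipschitz function of the velocity gradient \emph{from $L^1$ in time to $L^1$ in time}, in spite of the singular force. We therefore work in Besov spaces in which the time norm is taken first.

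Several ideas are borrowed. The Lagrangian treatment of critical spaces follows Danchin and Mucha \cite{DM}. Driving two dumbbells by the same noise is classical, see \cite{JLLO}, and our Lipschitz bound is a diffusive analogue of the $W^{1,1}$ estimates for sweeping processes \cite{BKS}. The scalar-valued Besov theory of the Stokes operator, endpoints included, is developed in \cite{BG}. Theorem \ref{thcor} uses a logarithmic argument of the type found in \cite{CM,LZZ,LW}, which our Stokes estimates make available up to the wall.

Section \ref{s2} fixes the spaces. Sections \ref{s3} and \ref{s4} deal with the Fokker--Planck equation and with the linearized momentum equation. Local solutions are built in Section \ref{s5}, and the theorems are proved in Section \ref{s6}. Section \ref{s7} discusses the hypotheses.

\section{Notations and functional framework}\label{s2}

By the Besov embeddings we may assume $d<p<2d$. In Theorem \ref{thcor} we take $\mu=M$. Constants $C$ depend only on $\Omega,\kappa,\delta,s,p,\mu$, whereas constants $C_*$ may also depend on the solution. Neither depends on the length $T$ of the time interval. We write $\|f\|_{L^m_\beta}=\|e^{\beta t}f\|_{L^m(0,T)}$, and $*$ is convolution in time.

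Let $\PP$ be the Leray projector, $\A=-\PP\Delta$ the Stokes operator and $\lambda_1$ its first eigenvalue. Put $\omega=\frac14\min(1,\lambda_1)$.

Let $(\Delta_j)_{j\ge0}$ be a radial Littlewood--Paley decomposition and $E$ a Banach space. The space $B^\theta_{r,\ell}(E)$ consists of the restrictions to $\Omega$ of those $f$ for which the sequence $2^{j\theta}\|\Delta_jf\|_{L^r(\R^d;E)}$ is $\ell$-summable. We use the standard embeddings, extension operators, norms by differences, paraproduct estimates and bounds for pseudodifferential operators with scalar symbols. These rest on convolution inequalities with scalar kernels and hold for every $E$, see \cite{Am97}.

With $\alpha=\frac12\min(1-d/p,\,s-1)$, set
\[
Y_0=B^{d/p}_{p,1},\qquad Y_1=B^{d/p+\alpha}_{p,1},\qquad Y_2=B^s_{d,d}=W^{s,d}.
\]
The letter $Y=B^\theta_{r,\ell}$ stands for one of these, and $Y^\pm=B^{\theta\pm1}_{r,\ell}$. In each case
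\begin{equation}\label{range}
-1+1/r<\theta-1<1/r .
\end{equation}
We have $Y_2\subset Y_1\subset Y_0\subset C(\overline\Omega)$, $Y_1\subset C^\alpha$, $Y_0^-\subset B^{-1}_{\infty,\infty}$, and $Y_2(L^d)=L^d(Y_2)$. For any bounded bilinear product between the value spaces, Bony's decomposition gives
\begin{equation}\label{prod}
\begin{aligned}
\|fg\|_Y&\le C\bigl(\|f\|_{Y_0}\|g\|_Y+\|f\|_Y\|g\|_{Y_0}\bigr),\\
\|fg\|_{Y^-}&\le C\bigl(\|f\|_{Y_0}\|g\|_{Y^-}+\|f\|_Y\|g\|_{Y_0^-}\bigr).
\end{aligned}
\end{equation}
In the second line the remainder requires $\theta-1+d/p>0$, which holds because $p<2d$. Finally, if $\|\cdot\|_{E}^2\le\|\cdot\|_{E_0}\|\cdot\|_{E_1}$, then H\"older's inequality on each dyadic block gives
\begin{equation}\label{moser}
\|f\|^2_{B^{\theta/2}_{2r,2\ell}(E)}\le C\|f\|_{B^\theta_{r,\ell}(E_0)}\|f\|_{L^\infty(E_1)}.
\end{equation}

\section{The Fokker--Planck equation along a trajectory}\label{s3}

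Let $Lh=-\dive(M\nabla(h/M))$ and, for a matrix $\xi$, let $b(\xi,h)=-\dive(\xi qh)$. Along a trajectory, \eqref{e2} reads
\begin{equation}\label{fp}
\partial_t\psi+L\psi=b(\sigma(t),\psi),\qquad\psi(0)=\psi_0 .
\end{equation}
We always assume that $\sigma\in L^2_{\rm loc}$, and that $\psi_0\in L^2_M$ is a probability density.

The operator $L$ is self-adjoint on $L^2_M$, with form domain $H^1_M$. Since $\nabla^2U\ge2\delta I$, we have $L\ge2\delta>2$ on functions of zero integral. Since $\delta>1$, the Cauchy--Schwarz and Hardy inequalities give
\begin{equation}\label{hardy}
|\tau(h)|\le C\|h\|_{L^2_M},\qquad \|b(\xi,h)\|_{L^1}\le\|b(\xi,h)\|_{L^2_M}\le C|\xi|\,\|h\|_{H^1_M}.
\end{equation}
Problem \eqref{fp} has a unique variational solution in $C(L^2_M)\cap L^2_{\rm loc}(H^1_M)$, see \cite{Mas08}. Its evolution operator $S_\sigma(t,t_0)$ preserves sign and integral, so it is a contraction in $L^1(D)$. Also $\|\psib(t)-M\|_{H^1_M}\le Ce^{-2t}$.

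By rotation invariance, for trace-free $\xi$,
\begin{equation}\label{k}
\tau\bigl(e^{-tL}b(\xi,M)\bigr)=k(t)(\xi+\xi^t),\qquad k(t)=\langle e^{-tL}h_{12},h_{12}\rangle_{L^2_M},\quad h_{12}=q_1\partial_2U\,M .
\end{equation}
By the spectral theorem, $k$ is the Laplace transform of a finite positive measure on $[2,\infty)$. We define the remainder
\[
N=\tau(\psi-\psib)-k*(\sigma+\sigma^t).
\]

\paragraph{Estimates for square integrable gradients.} Let $\W_\beta=L^\infty_\beta(L^2_M)\cap L^2_\beta(H^1_M)$.

\begin{lemma}\label{l2}
Let $0<\beta\le1$ and $0\le\beta'\le\beta$. Suppose that $\sigma$ and $\psi_0$ depend on $y\in\Omega$, with $\tr\sigma=0$ and $\|\sigma(y)\|_{L^2_\beta}+\|\psi_0(y)\|_{L^2_M}\le K_0$ for all $y$. Then, with $C'$ depending also on $K_0$ but not on $T$,
\begin{align}
\|N\|_{Y(L^\infty_{\beta/2})}&\le C'\bigl(1+\|\psi_0\|_{Y(L^2_M)}+\|\sigma\|_{Y(L^2)}\bigr),\label{l2a}\\
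\|\psi-M\|_{Y(\W_{\beta'})}&\le C'\bigl(1+\|\psi_0\|_{Y(L^2_M)}+\|\sigma\|_{Y(L^2_{\beta'})}\bigr).\label{l2b}
\end{align}
\end{lemma}

\begin{proof}
If $\int\zeta=0$ and $\partial_t\zeta+L\zeta=b(\sigma,\zeta)+b(\xi,h)$, then, with norms in $L^2_M$,
\[
\frac d{dt}\|\zeta\|^2+\frac32\|L^{1/2}\zeta\|^2\le4|\sigma|^2\|\zeta\|^2+4|\xi|^2\|h\|^2 .
\]
The spectral gap and Gronwall's lemma yield
\begin{equation}\label{en}
\|\zeta\|_{\W_{\beta'}}\le C'\bigl(\|\zeta(0)\|+\bigl\||\xi|\,\|h\|\bigr\|_{L^2_{\beta'}}\bigr).
\end{equation}
Write $a=(\sigma,\psi_0)$ and $|a|_\beta=\|\sigma\|_{L^2_\beta}+\|\psi_0\|$. The assumptions confine $a$ to a convex set. Denote by dots the derivatives in a direction $\dot a=(\xi,h_0)$ with $\tr\xi=0$ and $\int h_0=0$. The functions $\psi-M$, $\dot\psi$ and $\ddot\psi$ have the respective sources $b(\sigma,M)$, $b(\xi,\psi)$ and $2b(\xi,\dot\psi)$. Hence
\[
\|\psi-M\|_{\W_\beta}\le C',\qquad\|\dot\psi\|_{\W_{\beta'}}\le C'|\dot a|_{\beta'},\qquad\|\ddot\psi\|_{\W_{\beta'}}\le C'|\dot a|^2_{\beta'} .
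\]
Let $\zeta_0=e^{-tL}*b(\xi,M)$, so that $\|\zeta_0\|_{\W_0}\le C|\dot a|_0$. Then $\dot N=\tau(\dot\psi-\zeta_0)$, and $\dot\psi-\zeta_0$ has the source $b(\xi,\psi-M)+b(\sigma,\zeta_0)$. Therefore
\[
\|N\|_{L^\infty_\beta}\le C',\qquad \|\dot N\|_{L^\infty_\beta}\le C'|\dot a|_0,\qquad\|\ddot N\|_{L^\infty_{\beta/2}}\le C'|\dot a|^2_{\beta/2}.
\]
By Taylor's formula, the $L^\infty_{\beta/2}$ norm of $N(y+z)-2N(y)+N(y-z)$ is at most
\[
C'|a(y+z)-2a(y)+a(y-z)|_0+C'\sum_\pm|a(y\pm z)-a(y)|^2_{\beta/2}.
\]
Since $0<\theta<2$ and $|a|^2_{\beta/2}\le|a|_0|a|_\beta$, estimate \eqref{l2a} follows from \eqref{moser}. The same argument with the single norm $|\cdot|_{\beta'}$ gives \eqref{l2b}.
\end{proof}

\paragraph{Estimates for integrable gradients.} For $h$ of zero integral, let $\|h\|_*$ be the supremum of $\int h\chi$ over all $1$-Lipschitz functions $\chi$. Then $\|h\|_*\le\|h\|_{L^1}$. For every $h\in H^1_M$, an integration by parts gives
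\begin{equation}\label{star}
\|b(\xi,h)\|_*\le|\xi|\,\|h\|_{L^1}.
\end{equation}
The next lemma recovers the derivative lost in $b$, without using $\|\sigma\|_{L^2}$.

\begin{lemma}\label{key}
If $\|\sigma\|_{L^1(\R_+)}\le1$ and $h\in L^2_M$ has zero integral, then
\[
\int_{t_0}^\infty e^{\omega(t-t_0)}\,|\tau(S_\sigma(t,t_0)h)|\,dt\le C\|h\|_* .
\]
\end{lemma}

\begin{proof}
We may suppose that $t_0=0$ and that $h_+$ and $h_-$ are probability densities. By Kantorovich duality there are random variables $Q_0,Q_0'$ with these laws and $\EE|Q_0-Q_0'|=\|h\|_*$. Let $Q$ and $Q'$ start from them and solve, with the same Brownian motion,
\[
dQ=(\sigma Q-\nabla U(Q))\,dt+\sqrt2\,dW .
\]
On functions of $\varrho$ the generator acts by
\begin{equation}\label{gen}
\mathcal G\Gamma=4(1-\varrho)\Gamma''+\Bigl(\frac{4\delta}\varrho-4\delta-2d-2q\cdot\sigma q\Bigr)\Gamma' .
\end{equation}
As $\delta>1$, we have $\mathcal G(-\log\varrho)\le C(1+|\sigma|^2)$, so the processes never reach $\partial D$.

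Their laws are $S_\sigma(t,0)h_\pm$. Indeed, these functions, extended by zero, solve the Fokker--Planck equation in $\mathcal D'(\R^d)$, and the drift is integrable against them by \eqref{hardy}. By the superposition principle \cite{Tr} they are the marginals of a solution of the stochastic equation, and that solution is pathwise unique.

We now argue conditionally on $Q_0\ne Q_0'$. Convexity of $U$ gives $\frac d{dt}|Q-Q'|\le(|\sigma|-2)|Q-Q'|$. Thus, on $J=[n,n+1]$,
\[
|Q-Q'|\le z:=e^{1-2n}|Q_0-Q_0'| .
\]
The processes $\varrho=1-|Q|^2$ and $\varrho'=1-|Q'|^2$ satisfy
\[
d\varrho=\Bigl(\frac{4\delta}\varrho-4\delta-2d-2Q\cdot\sigma Q\Bigr)dt-2\sqrt2\,Q\cdot dW
\]
and the same equation with primes. In particular $\EE\int_J(1/\varrho+1/\varrho')\le C$.

Set $\varrho_\pm=\varrho\pm\varrho'$ and
\[
\Phi=(\varrho_-^2+z^2\varrho_+^2)^{1/2},\qquad\text{so that}\qquad z\varrho_+\le\Phi\le3z .
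\]
The drift of $\varrho_-$ is $-4\delta\varrho_-/(\varrho\varrho')+O(z|\sigma|)$. The drift of $z\varrho_+$ is $O(z(|\sigma|+1/\varrho+1/\varrho'))$. Both have quadratic variation at most $Cz^2dt$, so the It\^o correction for $\Phi$ is at most $Cz^2/\Phi\le Cz/\varrho$. Hence the drift of $\Phi$ is at most
\[
-4\delta\frac{\varrho_-^2}{\Phi\,\varrho\varrho'}+Cz\Bigl(|\sigma|+\frac1\varrho+\frac1{\varrho'}\Bigr).
\]
Now $\varrho_-^2/\Phi\ge|\varrho_-|-z\varrho_+$ and $\varrho_+/(\varrho\varrho')=1/\varrho+1/\varrho'$. Integrating over $J$ and taking expectations, we get $\EE\int_J|1/\varrho-1/\varrho'|\le Cz$. Consequently
\[
\EE\int_J\Bigl|\frac{Q\otimes Q}\varrho-\frac{Q'\otimes Q'}{\varrho'}\Bigr|\le Ce^{-2n}|Q_0-Q_0'| .
\]
It remains to multiply by $e^{\omega(n+1)}$, sum over $n$, and average over $(Q_0,Q_0')$.
\end{proof}

\begin{lemma}\label{l1}
Let $\psi,\psi'$ solve \eqref{fp} with trace-free matrices $\sigma,\sigma'$, and put $\xi=\sigma-\sigma'$. Suppose that $\|\sigma\|_{L^1_\omega}$, $\|\sigma'\|_{L^1_\omega}$ and $\|\psi_0'-\mu\|_{L^1}$ are at most $\eta\le1$. Then $\|\psi'-\psib\|_{L^1(D)}\le C\eta$ on $[0,T]$, and
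\[
\|N-N'\|_{L^1_\omega}\le C\|\psi_0-\psi_0'\|_{L^1}+C\eta\|\xi\|_{L^1_\omega}+C\int_0^Te^{-t}\|\xi\|_{L^1(0,t)}\,dt .
\]
The last term can be omitted if $\mu=M$.
\end{lemma}

\begin{proof}
The function $\psi'-\psib$ evolves under $S_{\sigma'}$ with source $b(\sigma',\psib)$. The first claim thus follows from \eqref{hardy} and the $L^1$ contraction.

Let $\zeta=e^{-tL}*b(\xi,\psib)$. For the same reasons $\|\zeta(t)\|_{L^1}\le C\|\xi\|_{L^1}$. The function $\chi=\psi-\psi'-\zeta$ solves
\[
\partial_t\chi+L\chi=b(\sigma,\chi)+b(\sigma,\zeta)+b(\xi,\psi'-\psib),\qquad\chi(0)=\psi_0-\psi_0' .
\]
The sources lie in $L^1(L^2_M)$. By Duhamel's formula, Lemma \ref{key} and \eqref{star},
\[
\|\tau(\chi)\|_{L^1_\omega}\le C\|\psi_0-\psi_0'\|_{L^1}+C\eta\|\xi\|_{L^1_\omega}.
\]
Finally, by \eqref{k}, $N-N'-\tau(\chi)=\tau\bigl(e^{-tL}*b(\xi,\psib-M)\bigr)$. By \eqref{hardy}, this is bounded by $Ce^{-2t}\|\xi\|_{L^1(0,t)}$.
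\end{proof}

\paragraph{Higher integrability in time.} The following lemma will lead us from the setting of Lemma \ref{l1} back to that of Lemma \ref{l2}.

\begin{lemma}\label{lm}
For $2<m<\infty$ and $\eta>0$ there are $\ep_1,C_{m,\eta}>0$ such that, if $\|\psi-\psib\|_{L^1(D)}\le\ep_1$ on $[t_1,T]$, then
\[
\|\tau(\psi)\|_{L^m(t_1,T)}\le\eta\|\sigma\|_{L^m(t_1,T)}+C_{m,\eta}T^{1/m}\|\psi(t_1)\|_{L^2_M}.
\]
\end{lemma}

\begin{proof}
Let $a=(1+\delta)/2>1$ and $\Gamma_\vartheta=\vartheta^{-a/2}e^{-\varrho^2/(32\vartheta)}$ for $\vartheta>0$. By \eqref{gen},
\[
\frac{(\mathcal G-\partial_\vartheta)\Gamma_\vartheta}{\Gamma_\vartheta}\le-\frac{\varrho^2}{64\vartheta^2}+C(1+|\sigma|)\frac\varrho\vartheta\le C(1+|\sigma|^2).
\]
Testing \eqref{fp} with this function run backwards in time, we find for $t'\le t$ and $\rho>0$
\[
\int\Gamma_{\rho^2}\psi(t)\le\exp\Bigl(C\int_{t'}^t(1+|\sigma|^2)\Bigr)\int\Gamma_{\rho^2+t-t'}\psi(t').
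\]
Let $\Lambda^2$ be the Hardy--Littlewood maximal function of $(1+|\sigma|^2)1_{(t_1,T)}$. If possible, choose $t'\ge t_1$ with $\int_{t'}^t(1+|\sigma|^2)=1$. The right-hand side is then at most $C(t-t')^{-a/2}\le C\Lambda(t)^a$. Otherwise take $t'=t_1$. The right-hand side is then at most $C\|\psi(t_1)\|_{L^2_M}$, because $\int\Gamma_\vartheta^2M\le C$ for all $\vartheta$. Since $\|\psi(t_1)\|_{L^2_M}\ge1$, in both cases
\[
\int_{\varrho<\rho}\psi(t)\le(C\rho\Lambda_1)^a,\qquad\Lambda_1=\Lambda(t)+\|\psi(t_1)\|_{L^2_M}.
\]
For $\rho\le\rho_0$, comparison with $\psib$ bounds the same integral by $e_0:=\ep_1+C\rho_0^a$. Therefore
\[
\int\frac{\psi(t)}\varrho\le\frac1{\rho_0}+\int_0^\infty\min\bigl(e_0,(C\rho\Lambda_1)^a\bigr)\frac{d\rho}{\rho^2}\le\frac1{\rho_0}+Ce_0^{1-1/a}\Lambda_1 .
\]
We apply the maximal theorem in $L^{m/2}$ and take $\rho_0$ and $\ep_1$ small.
\end{proof}

\section{The Stokes system with memory}\label{s4}

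The linear part of the stress is not small, so we include it in the operator. Consider
\begin{equation}\label{lin}
\begin{gathered}
\partial_tv-\Delta v-\kappa k*\Delta v+\nabla\pi=\dive H,\qquad\dive v=\dive R,\\
v|_{\partial\Omega}=0,\qquad v(0)=u_0,\qquad\textstyle\int_\Omega\pi=0,
\end{gathered}
\end{equation}
and set
\[
\NN(Y,E)=\|v\|_{Y^+(E)}+\|\partial_tv\|_{Y^-(E)}+\|\pi\|_{Y(E)},\qquad I(Y,E)=\|\A e^{-t\A}u_0\|_{Y^-(E)}.
\]
We rely on the following known results.
\begin{itemize}
\item[(S1)] The operators $\PP$ and $\partial^\nu\A^{-1}\PP$, $|\nu|\le2$, are bounded on the scalar spaces $B^\theta_{r,r}(\Omega)$ for $1\le r\le\infty$ and $\theta>1/r-1$. Indeed they belong to the Boutet de Monvel calculus, with order and class at most $0$ \cite{GrS}, and \cite{Jo} applies. Extension by zero is bounded if moreover $\theta<1/r$.
\item[(S2)] A solution of the steady homogeneous Stokes system that is continuous on $\overline\Omega$ satisfies $\|w\|_{L^\infty(\Omega)}\le C\|w\|_{L^\infty(\partial\Omega)}$ \cite{MR}.
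\item[(S3)] If $w$ is bounded, solenoidal and tangent to $\partial\Omega$, then
\[
t^{1/2}\|e^{-t\A}w\|_{W^{1,\infty}}+t\|e^{-t\A}w\|_{W^{2,\infty}}+t\|\A e^{-t\A}w\|_{L^\infty}\le Ce^{-3\omega t}\|w\|_{L^\infty}.
\]
For bounded $t$ this is due to Abe and Giga \cite{AG}. For large $t$ it follows from $L^2$ decay and smoothing.
\item[(S4)] For $1<r<\infty$, $\A-\omega$ has maximal regularity on $\R_+$ in $L^r$, and $\|\A^{1/2}w\|_{L^r}\simeq\|\nabla w\|_{L^r}$ \cite{Gi,GS}. For $0<\vartheta<1$, the real interpolation space $D_\A(\vartheta,\ell)$ embeds in $B^{2\vartheta}_{r,\ell}$. If $2\vartheta>1/r$, it consists of the solenoidal fields of that space with zero trace \cite{Am00}.
\item[(S5)] There is a pseudodifferential operator $\mathcal B$ of order $-1$ such that, if $f$ is supported in $\overline\Omega$ and has zero integral, then $\mathcal Bf$ is supported in $\overline\Omega$ and $\dive\mathcal Bf=f$. See \cite{CMc} for star-shaped domains; the general case follows by the usual decomposition.
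\end{itemize}

\begin{proposition}\label{stokes}
Let $\kappa\ge0$, $T<\infty$, and let $u_0$ be an admissible velocity. Assume that $H,R,\dive R\in Y_2(L^d)$, that $\partial_tR\in Y_2^-(L^d)$, that $R(0)=0$, and that $R$ and $\dive R$ vanish on $\partial\Omega$. Then \eqref{lin} has a unique solution with $\NN(Y_2,L^d)<\infty$. For each $Y$ and each $E=L^m_\beta$ with $m\in\{1,d\}$ and $0\le\beta\le\omega$,
\begin{equation}\label{mr}
\NN(Y,E)\le C\bigl(I(Y,E)+\|H\|_{Y(E)}+\|\dive R\|_{Y(E)}+\|\partial_tR\|_{Y^-(E)}\bigr).
\end{equation}
Moreover $I(Y,L^1_\omega)\le C\|u_0\|_{Y^-}$ and $I(Y,L^d_\omega)\le C\|u_0\|_{W^{s+1-2/d,d}}$.
\end{proposition}

\begin{proof}
\emph{Dyadic bounds.} Let $\|f\|_{L^\infty(\R^d)}\le1$ and $f_j=\Delta_jf|_\Omega$. Interpolating (S1) between $B^{1/2}_{\infty,\infty}$ and $B^{-1/2}_{\infty,\infty}$ gives $\|\PP f_j\|_{L^\infty}\le C$. We also have $\|\A^{-1}\PP f_j\|_{L^\infty}\le C4^{-j}$. For $j=0$ this is contained in (S1). For $j\ge1$, the whole-space Stokes solution with force $\Delta_jf$ is $O(4^{-j})$, and so is its boundary corrector by (S2).

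We apply (S3) either directly or after writing $e^{-t\A}=e^{-t\A/2}(\A e^{-t\A/2})\A^{-1}$. This gives
\begin{equation}\label{dy}
\|e^{-t\A}\PP f_j\|_{W^{n,\infty}}\le Ct^{-n/2}\min(1,4^{-j}/t)\,e^{-3\omega t},\qquad n=1,2 .
\end{equation}
Let $K(t)=\A e^{-t\A}\PP$ and $0<a<1$. By (S1), the $B^{-a}_{\infty,\infty}$ norm of $K(t)f_j$ is controlled by the $C^{2-a}$ norm of $e^{-t\A}\PP f_j$. The latter obeys \eqref{dy} with $n=2-a$. Hence the operators $K_{lj}=\Delta_l1_\Omega K\Delta_j$ on $\R^d$ satisfy the first of the bounds
\[
\int_0^\infty e^{2\omega t}\|K_{lj}\|_{L^\infty\to L^\infty}dt\le C_a2^{a(l-j)},\qquad\int_0^\infty e^{2\omega t}\|K_{lj}\|_{L^1\to L^1}dt\le C_{a'}2^{a'(j-l)},
\]
where $a,a'\in(0,1)$. The second follows because the transpose of $K_{lj}$ is $K_{jl}$.

\emph{Passage to $E$-valued functions.} The $K_{lj}$ are integral operators. By Schur's test, their norm on $L^r(\R^d;E)$ is at most $C\|K_{lj}\|_{L^\infty\to L^\infty}^{1-1/r}\|K_{lj}\|_{L^1\to L^1}^{1/r}$, for any Banach space $E$. The number $a'/r-a(1-1/r)$ takes every value in $(-1+1/r,1/r)$. In view of \eqref{range}, choosing $a,a'$ according to the sign of $l-j$ gives, for some $\eta>0$,
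\begin{equation}\label{schur}
\int_0^\infty e^{2\omega t}\|K_{lj}(t)\|_{L^r(E)\to L^r(E)}\,dt\le C2^{-(\theta-1)(l-j)-\eta|l-j|}.
\end{equation}
A delay by $t$ has norm at most $e^{\omega t}$ on $E$. Summing over the blocks, we draw three conclusions:
\begin{itemize}
\item convolution with $K$ is bounded on $Y^-(E)$;
\item $I(Y,L^1_\omega)\le C\|u_0\|_{Y^-}$;
\item the Laplace transform $\widehat K(\lambda)=\A(\lambda+\A)^{-1}\PP$ is uniformly bounded on $Y^-(E)$ for $\operatorname{Re}\lambda\ge-2\omega$.
\end{itemize}
The same argument shows that any operator in $x$ which is bounded on $B^{-a}_{\infty,\infty}$ and on $B^a_{1,1}$ for all $a\in(0,1)$ is bounded on $Y^-(E)$. This covers the operators in (S1) and extension by zero. By elliptic regularity it also covers $(z+\A)^{-1}\PP$, locally uniformly for $-z$ outside the spectrum of $\A$.

The bound on $I(Y,L^d_\omega)$ follows from (S4), since $u_0\in D_\A(\frac{s-1}2+1-\frac1d,d)$ in $L^d$.

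\emph{The memory term.} Suppose first that $u_0=0$ and $R=0$, with a force $f\in Y_2^-(L^d)$ extended by zero after time $T$. Expansion in eigenfunctions of $\A$ gives a unique solution, namely $\A v=\mathcal R*f$ with
\[
\widehat{\mathcal R}(\lambda)=\A\bigl(\lambda+(1+\kappa\widehat k(\lambda))\A\bigr)^{-1}\PP .
\]
For $\operatorname{Re}\lambda\ge-2\omega$, the spectral representation of $k$ gives $|\widehat k|\le C/(1+|\lambda|)$ and $\operatorname{Re}\widehat k\ge0$. So for every eigenvalue $\lambda_i$ of $\A$, \emph{whatever the size of $\kappa$},
\[
\operatorname{Re}\bigl(\lambda+(1+\kappa\widehat k)\lambda_i\bigr)\ge\lambda_1-2\omega>0 .
\]
Thus $\widehat{\mathcal R}$ is holomorphic and locally bounded in this half-plane, as an operator on $Y^-(E)$. It is bounded for large $|\lambda|$ too, because $\widehat{\mathcal R}=(1+\kappa\widehat k\widehat K)^{-1}\widehat K$. Write
\[
\widehat{\mathcal R}=\widehat K-\kappa\widehat k\widehat K^2+\kappa^2\widehat k^2\widehat K^2\widehat{\mathcal R}.
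\]
The first two terms give bounded convolutions. The third is $O((1+|\lambda|)^{-2})$, so its inverse transform has operator norm $O(e^{-2\omega t})$. Hence $\|\A v\|_{Y^-(E)}\le C\|f\|_{Y^-(E)}$.

The $E$-valued form of (S1) now bounds $v$ in $Y^+(E)$. The equation then bounds $\partial_tv$ and $\nabla\pi$ in $Y^-(E)$. Finally $\pi=-\mathcal B^t(1_\Omega\nabla\pi)$ up to a function of time, which bounds $\pi$ in $Y(E)$.

\emph{General data.} Since $\dive R$ has zero trace, $\nabla(1_\Omega\dive R)=1_\Omega\nabla\dive R$. So extension by zero preserves the $Y(E)$ bound of $\dive R$. The field
\[
w=\mathcal B(1_\Omega\dive R)=\mathcal B\dive(1_\Omega R)
\]
vanishes on $\partial\Omega$ and at $t=0$. It satisfies $\|w\|_{Y^+(E)}\le C\|\dive R\|_{Y(E)}$ and $\|\partial_tw\|_{Y^-(E)}\le C\|\partial_tR\|_{Y^-(E)}$. The previous step applies to $v-w-e^{-t\A}u_0$.
\end{proof}

\section{Construction of local solutions}\label{s5}

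Set $v=u\circ X$, $\pi=P\circ X$ and $X=y+\int_0^tv$. Let $G$ be the adjugate of $\nabla X$. It is a polynomial in $\nabla X$, equal to $(\nabla X)^{-1}$ when $\det\nabla X=1$. Put
\[
\sigma=\nabla v\,G,\qquad\sigma_1=\nabla v\,(G-I).
\]
For each $y$ let $\psi$ solve \eqref{fp}, with $\sigma-\sigma^t$ in place of $\sigma$ in the corotational case. We keep the formula $N=\tau(\psi-\psib)-k*(\sigma+\sigma^t)$ in both cases.

Since $\tau(\psib)$ does not depend on $x$, Piola's identity turns the fluid equations into
\[
\partial_tv=\dive(\Sigma G^t),\qquad\dive(Gv)=0,\qquad\Sigma=\sigma-\pi I+\kappa k*(\sigma+\sigma^t)+\kappa N .
\]
This is \eqref{lin} with
\begin{equation}\label{HR}
\begin{gathered}
H=\Sigma(G^t-I)+\sigma_1+\kappa k*\bigl(\sigma_1+\sigma_1^t-(\tr\sigma_1)I\bigr)+\kappa N,\\
R=(I-G)v,\qquad\dive R=-\tr\sigma_1,\qquad\partial_tR=(I-G)\partial_tv-\partial_tG\,v .
\end{gathered}
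\end{equation}
The boundary conditions of Proposition \ref{stokes} hold whenever $v|_{\partial\Omega}=0$. Indeed, on $\partial\Omega$ both $\nabla v$ and $\nabla X-I$ have the form $e\otimes\nu$, where $\nu$ is the normal. Hence $\nu^tG=\nu^t$ and $\sigma_1=0$ there.

The two formulations are equivalent for strong solutions. The flow is a $C^1$ diffeomorphism of class $W^{s+1,d}$, so composition with it or its inverse preserves $W^{\theta,d}$ for $0\le\theta\le s+1$.

\begin{proposition}\label{local}
In both cases, admissible data generate a unique strong solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|u(t)\|_{W^{s+1-2/d,d}}+\|\psi(t)\|_{W^{s,d}(L^2_M)}$ is unbounded.
\end{proposition}

\begin{proof}
Let $T\le1$. Consider the pairs $(v,\pi)$ with $v(0)=u_0$, $v|_{\partial\Omega}=0$ and $\NN(Y_2,L^d)\le K_0$. On this set the following hold, with constants depending only on $K_0$ and on the norms of the data.
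\begin{itemize}
\item We have $\|G-I\|_{Y_2(L^\infty)}=O(T^{1-1/d})$.
\item By the trace theorem, $v$ is bounded in $L^\infty(Y_2)$. By \eqref{prod} at each time, $\partial_tG\,v$ is bounded in $L^\infty(Y_2^-)$.
\item By \eqref{en}, which does not use $\tr\sigma=0$, every derivative of $(\sigma,\psi_0)\mapsto\psi\in\W_0$ is bounded on bounded subsets of $L^2\times L^2_M$. By \eqref{prod} and \eqref{moser}, $\sigma\mapsto N$ is thus bounded and Lipschitz from bounded subsets of $Y_2(L^2)$ to $Y_2(L^\infty)$.
\end{itemize}
So the last three terms of \eqref{mr}, with $Y=Y_2$ and $E=L^d$, are $O(T^{1/d})$. The same is true of their Lipschitz constants in $(v,\pi)$. For $K_0$ large and then $T$ small, solving \eqref{lin} with the data \eqref{HR} defines a contraction.

At the fixed point, $\partial_t\det\nabla X=\tr\sigma=0$. Also $X$ is a diffeomorphism of $\overline\Omega$, since it fixes the boundary and $\nabla X-I$ is small. This gives existence, for a time depending only on the norms of the data. Any strong solution lies in such a set for small $T$, which gives uniqueness. The last assertion follows by restarting.
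\end{proof}

\section{Uniform estimates and end of the proofs}\label{s6}

Let $T<T^*$. We begin with the general case, and put $n(Y)=\|u_0\|_{Y^-}+\NN(Y,L^1)$. As long as $n(Y_0)\le1$, integration in time and \eqref{prod} give
\begin{equation}\label{G}
\begin{gathered}
\|G-I\|_{Y(L^\infty)}+\|v\|_{Y^-(L^\infty)}\le Cn(Y),\\
\|\sigma\|_{Y(E)}+\|\partial_tG\|_{Y(E)}\le C\NN(Y,E)+Cn(Y)\NN(Y_0,E).
\end{gathered}
\end{equation}
Applying \eqref{prod} to \eqref{HR} and using \eqref{mr}, we obtain
\begin{multline}\label{tame}
\NN(Y,E)\le C\bigl(I(Y,E)+\|N\|_{Y(E)}\bigr)+Cn(Y_0)\NN(Y,E)\\
+Cn(Y)\bigl(\NN(Y_0,E)+\|N\|_{Y_0(E)}\bigr).
\end{multline}

\paragraph{Critical estimates in the general case.} For $i=0,1$ set
\[
n_i(T)=\|u_0\|_{Y_i^-}+\NN(Y_i,L^1_\omega),\qquad e_i=\|u_0\|_{Y_i^-}+\|\psi_0-\mu\|_{Y_i(L^1(D))}.
\]
Thus $e_0=\ep$, while $e_1$ is finite but possibly large. The functions $n_i$ are continuous, and $n_0(0)\le\ep$.

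Suppose that $\ep+n_0(T)$ is small. Since $Y_0\subset L^\infty$, Lemma \ref{l1} applies with $\eta=C(\ep+n_0)$. We use it for any two labels $y,y'$, and also for one label and the solution $(0,\psib)$, for which $N=0$. The spaces $Y_0$ and $Y_1$ are normed by first differences, so with \eqref{G} we get
\[
\|N\|_{Y_i(L^1_\omega)}\le Ce_i+C(\ep+n_0(T))\,n_i(T)+C\int_0^Te^{-t}n_i(t)\,dt .
\]
In particular $\|N\|_{Y_0(L^1_\omega)}\le C(\ep+n_0)$. By \eqref{tame}, $n_i(T)$ is then bounded by a right-hand side of the same form. We absorb the middle term and apply Gronwall's lemma, which gives $n_i(T)\le Ce_i$. If $\ep_0$ is small, a continuity argument yields
\begin{equation}\label{crit}
n_0(T)\le C\ep,\qquad n_1(T)\le C_*\qquad\text{for all }T<T^* .
\end{equation}
Together with the first claim of Lemma \ref{l1}, this proves \eqref{stab} on $[0,T^*)$. It also shows that $\sigma\in C^\alpha(\overline\Omega;L^1_\omega(0,T^*))$.

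\paragraph{$L^m$ estimates in the general case.} Fix $m>2+d/\alpha$, so that $m>4$, and fix $t_1\in(0,T^*)$. In Eulerian variables,
\begin{equation}\label{duh}
u=e^{-t\A}u_0+e^{-t\A}*\PP\dive\bigl(\kappa\tau(\psi)-u\otimes u\bigr).
\end{equation}
By (S4), the map $F\mapsto\nabla e^{-t\A}*\PP\dive F$ is bounded on $L^m(\R_+\times\Omega)$. The functions $\tau(\psi)$ and $u$ are bounded on $[0,T]\times\Omega$. So $\nabla u$ belongs to $Z=L^m((t_1,T)\times\Omega)$, and
\[
\|\nabla u\|_Z\le C_*+C\|\tau(\psi)\|_Z+C\|u\otimes u\|_Z .
\]
The refined Sobolev inequality \cite{Le}, \eqref{G} and \eqref{crit} give
\[
\|u(t)\|^2_{L^{2m}}=\|v(t)\|^2_{L^{2m}}\le C\|v(t)\|_{B^{-1}_{\infty,\infty}}\|v(t)\|_{W^{1,m}}\le C\ep\|\nabla u(t)\|_{L^m}.
\]
Since $X$ preserves measure, Lemma \ref{lm} and \eqref{stab} give $\|\tau(\psi)\|_Z\le\eta\|\nabla u\|_Z+C_*T^{1/m}$. We choose first $\eta$ and then $\ep_0$ small, independently of the solution, and conclude that
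\[
\|\sigma\|_Z=\|\nabla u\|_Z\le C_*(1+T).
\]

Let $J=[n,n+1]\cap(t_1,T^*)$, and extend $\sigma$ to $y\in\R^d$. By \eqref{crit} and Bernstein's inequality,
\[
\sup_y\|\Delta_j\sigma\|_{L^1(J)}\le C_*2^{-j\alpha}e^{-\omega n},\qquad\sup_y\|\Delta_j\sigma\|_{L^m(J)}\le C_*2^{jd/m}(1+n).
\]
H\"older's inequality bounds the $L^2(J)$ norm by these two, with weights $\frac{m-2}{2(m-1)}>\frac13$ and $\frac m{2(m-1)}$. The resulting exponent of $2^j$ is $\frac{d-\alpha(m-2)}{2(m-1)}<0$. We sum over $j$ and $n$, and use the local solution on $(0,t_1)$. This gives
\begin{equation}\label{L2}
\sup_y\|\sigma(y)\|_{L^2_{\omega/4}(0,T^*)}<\infty .
\end{equation}

\paragraph{Uniform bounds in the general case.} Let $\beta=\omega/16$ and $E=L^d_\beta(0,T)$. For $T_1<T^*$ put
\[
o(T_1)=\|e^{-\beta t}\|_{L^d(T_1,T^*)}+\|e^{-\beta t}\|_{L^{d/(d-1)}(T_1,T^*)} .
\]
This tends to $0$ as $T_1\to T^*$, whether $T^*$ is finite or not. By \eqref{L2}, estimate \eqref{l2a} controls $N$ in $Y(L^\infty_{2\beta})$. Splitting the time interval at $T_1$, we get
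\[
\|N\|_{Y(E)}\le C_*(T_1)+C_*o(T_1)\|\sigma\|_{Y(E)},\qquad n(Y)\le C_*(T_1)+Co(T_1)\NN(Y,E),
\]
where only $C_*(T_1)$ depends on $T_1$.

Take first $Y=Y_0$. Since $n(Y_0)\le C\ep$, \eqref{G} and \eqref{tame} give
\begin{equation}\label{abs}
\NN(Y,E)\le C_*(T_1)+\bigl(C\ep+C_*o(T_1)\bigr)\NN(Y,E).
\end{equation}
We choose $T_1$ close to $T^*$. Then $\NN(Y_0,E)$ and $\|N\|_{Y_0(E)}$ are bounded uniformly in $T$. With these two bounds, \eqref{G} and \eqref{tame} give \eqref{abs} for $Y=Y_2$ as well. After a new choice of $T_1$, we find that $\NN(Y_2,L^d_\beta(0,T^*))$ is finite.

It follows that $X$ is bounded in $W^{s+1,d}$. By the trace theorem, $e^{\beta t}v$ is bounded in $W^{s+1-2/d,d}$. By \eqref{l2b}, $\psi-M\in Y_2(\W_{\beta/2})$. Back in Eulerian variables, this is \eqref{decay} on $[0,T^*)$ with $c=\beta/2$. Proposition \ref{local} gives $T^*=\infty$, and Theorem \ref{thgen} is proved.

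\paragraph{Uniform bounds in the corotational case.} Let $d=2$. We work in Eulerian variables on $[0,T^*)$, and $c>0$ may decrease from line to line. For skew-symmetric $\xi$ we have $b(\xi,M)=0$ and $\langle b(\xi,h),h\rangle_{L^2_M}=0$. With $\widetilde\tau=\tau(\psi-M)$, it follows that
\[
\sup_x\|\psi(t,x)-M\|_{L^2_M}+\|\widetilde\tau(t)\|_{L^\infty}\le C_*e^{-2t}.
\]
The energy identity then gives $e^{ct}u\in L^\infty(L^2)\cap L^2(H^1)\subset L^4(L^4)$.

Let $z=\kappa e^{-t\A}*\PP\dive\widetilde\tau$. By (S4), $e^{ct}z\in L^m(W^{1,m})\cap L^\infty(L^m)$ for $2\le m<\infty$. By Ladyzhenskaya's inequality, $w=u-z$ satisfies
\[
\frac d{dt}\|\nabla w\|_{L^2}^2+\frac12\|\A w\|_{L^2}^2\le C\|u\|_{L^4}^4\|\nabla w\|_{L^2}^2+C\|u\|_{L^4}^2\|\nabla z\|_{L^4}^2 .
\]
So $e^{ct}w\in L^\infty(H^1)\cap L^2(H^2)$. Fix $2<r<2/(2-s)$. The bounds on $z$ and $w$ imply $e^{ct}u\otimes u\in L^2(W^{1,r})$.

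Set $V(t)=\int_0^t\|\nabla u\|_{L^\infty}$ and $g(t)=\|\nabla_x\psi(t)\|^2_{L^r(\Omega;L^2_M)}$. Differentiating \eqref{e2} in $x_i$ produces the source $b(\partial_i\sigma(u),\psi-M)-\partial_iu\cdot\nabla_x\psi$. The $L^2_M$ estimate along trajectories gives the first inequality below, and (S4) gives the second:
\[
g'+2g\le2V'g+C_*e^{-4t}\|\nabla^2u\|_{L^r}^2,\qquad\int_0^t\|\nabla^2u\|_{L^r}^2\le C_*+C\int_0^tg .
\]
The second holds for every $t$. It therefore remains true when both integrands are multiplied by the nonincreasing weight $e^{-2t-2V}$. Hence $\widetilde g=e^{2t-2V}g$ satisfies $\widetilde g(t)\le C_*+C_*\int_0^te^{-4t'}\widetilde g\,dt'$, and so
\[
g\le C_*e^{2V-2t}.
\]

By \eqref{dy} with $n=1$,
\[
\int_0^\infty\|\nabla e^{-t\A}\PP\dive F\|_{L^\infty}\,dt\le C\|F\|_{B^0_{\infty,1}}.
\]
For every integer $j\ge1$ we also have
\[
\|\widetilde\tau\|_{B^0_{\infty,1}}\le Cj\|\widetilde\tau\|_{L^\infty}+C2^{-j(1-2/r)}\|\widetilde\tau\|_{W^{1,r}}.
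\]
We take for $j$ a large multiple of $1+t+V(t)$, and find $\|\widetilde\tau\|_{B^0_{\infty,1}}\le C_*e^{-t}(1+V)$. By \eqref{duh}, $V(t)\le C_*+C_*\int_0^te^{-t'}V\,dt'$. Thus $V$ is bounded and $g\le C_*e^{-2t}$. By (S4), $e^{ct}u\in L^2(W^{2,r})\cap L^\infty(W^{1,r})$.

The maps $X$ and $X^{-1}$ are therefore bounded in $W^{2,r}$, so composition with them is uniformly bounded on $H^s$. We apply \eqref{l2a} to the skew-symmetric matrix $\sigma(u)\circ X$, for which the term containing $k$ vanishes. This gives
\[
\|\widetilde\tau(t)\|_{H^s}\le C_*e^{-ct}\bigl(1+\|u\|_{L^2(0,t;H^{s+1})}\bigr).
\]
Also $e^{ct}u\otimes u\in L^2(H^s)$. We use Proposition \ref{stokes} without memory term, with $R=0$ and $H=\kappa\widetilde\tau-u\otimes u$. With Gronwall's lemma, it bounds $e^{ct/2}u$ in $L^2(H^{s+1})$ and $e^{ct/2}\partial_tu$ in $L^2(H^{s-1})$. The trace theorem and \eqref{l2b} now give \eqref{decay}, and Proposition \ref{local} gives $T^*=\infty$. Theorem \ref{thcor} is proved.

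\section{Final remarks}\label{s7}

We first show that the index $1$ in the norm of $u_0$ cannot be raised in \eqref{stab}. Take $\psi_0=\mu=M$ and suppose that $0\in\Omega$. Let $w$ be a smooth solenoidal field, supported in a small ball around $0$, and equal to $\xi x$ near $0$, where $\xi\ne0$ is symmetric and trace-free. For a small fixed $\eta>0$, put
\[
u_0^n=-\frac\eta n\sum_{j=1}^n2^j(\Delta w)(2^jx).
\]
Then $\|u_0^n\|_{B^{d/r-1}_{r,\ell}}\le C_r\eta\, n^{1/\ell-1}$ for $1\le r<\infty$, and $\nabla\A^{-1}u_0^n(0)=\eta\xi$. Theorem \ref{thgen} applies uniformly in $n$. By \eqref{crit} and Lemma \ref{l1}, the terms \eqref{HR} are $O(\eta^2)$ in the norms of \eqref{mr} with $Y=Y_0$ and $E=L^1_\omega$. Integrating the linear problem over all times, we find on the trajectory issued from $0$ that
\[
\int_0^\infty\sigma\,dt=\frac{\eta\,\xi}{1+\kappa\widehat k(0)}+O(\eta^2).
\]
The coupling in Lemma \ref{key} shows that $\|e^{-tL}h\|_*\le e^{-2t}\|h\|_*$. Since $\psi-M=e^{-tL}*b(\sigma,\psi)$, estimates \eqref{star} and \eqref{stab} give, in the norm $\|\cdot\|_*$,
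\[
\psi(t)-M=O(\eta e^{-ct}),\qquad\int_0^\infty(\psi-M)\,dt=\frac{\eta\,L^{-1}b(\xi,M)}{1+\kappa\widehat k(0)}+O(\eta^2).
\]
As $b(\xi,M)\ne0$, it follows that $\sup_{t,x}\|\psi-M\|_{L^1}\ge\eta/C$ for all $n$. Yet $u_0^n\to0$ in $B^{d/r-1}_{r,\ell}$ for every $\ell>1$, and in particular in $L^2$ when $d=2$.

Second, we indicate what is not proved here. Theorem \ref{thgen} says nothing about large data in the general case. It assumes admissible data, although of arbitrary size, so it does not assert well-posedness for data having only the regularity in \eqref{small}. The bound $p<2d$ is used only in the second product law of \eqref{prod}, and we do not claim that it is optimal.

\end{document}
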